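\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}
\title[Rigidity of the Hecke relations]{Rigidity of the Hecke relations for surface braid groups and double affine Hecke algebras of type $C^\vee C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hecke relations cannot be deformed away. If the half twists satisfy a quadratic relation on a simple representation of the braid group of an oriented surface on $n\geq3$ strands, then they do so on every deformation, outside four values of the parameter. For the double affine braid group of type $C^\vee C_n$ we prove the same for all five Hecke relations, under a spectral condition on the module. Consequently modules over Sahi's algebra, twisted by characters, fill out whole components of the representation variety of the braid group.
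\end{abstract}
\maketitle

\section{Introduction}

Cherednik's double affine Hecke algebra (DAHA) is obtained from the group algebra of a braid group by imposing quadratic relations \cite{Ch}. In type $\GL_n$ the underlying surface is the torus. For Sahi's six-parameter algebra of type $C^\vee C_n$ \cite{S} it is the sphere with four punctures \cite{EGO,IR}, and there are five relations: one for the half twists, and one for the loops around each puncture.

In \cite{J} and \cite{JM}, representations of these braid groups were built from quantum $D$-modules and quantum symmetric pairs, and the Hecke relations were then verified for a particular choice of input. A skein-theoretic version appears in \cite{CJR}. Continuous families of finite dimensional modules, parametrized by Calogero--Moser spaces, were described in \cite{O,EGO,CR}.

All of these modules lie on the closed locus cut out by the Hecke relations in the space of representations of the braid group, and one may ask what lies next to them. On a single strand the relations are very special. The braid group of the four-punctured sphere is then free, and any module of finite dimension at least three can be perturbed so that a given generator has distinct eigenvalues.

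In this paper we show that on three or more strands the Hecke relations become an \emph{open} condition. Our main results are Theorems \ref{thm:surface} and \ref{thm:daha}. The first concerns an arbitrary oriented surface and an arbitrary simple module, of finite or infinite dimension, on which the half twists are quadratic. It says that they remain quadratic on every deformation, provided the Hecke parameter is neither $-1$ nor a cube root of $1$. The second concerns type $C^\vee C_n$. It says that every deformation of a regular simple DAHA module, taken merely as a representation of the braid group, is a DAHA module twisted by a character. Regularity means that Cherednik's commuting elements $Y_i$ avoid eight explicit eigenvalues.

The method is as follows. In a deformation, an eigenvalue of a generator can split only along an endomorphism of its eigenspace that commutes with the centralizer of the generator. We prove that such endomorphisms are scalar. For half twists we prove more: the corner of the Hecke algebra cut out by an eigenspace is spanned by the centralizer (Theorem \ref{thm:corner}).

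Studying deformations through local monodromy is the point of view of Katz \cite{K}. The idea of combining it with Schur's lemma on the eigenspaces of a twist is familiar from work on the rigidity of quantum representations of mapping class groups, such as Godfard's \cite{Go}. Our surgery on arcs is modelled on Hatcher's \cite{H}. Deformations of the DAHA itself, as opposed to those of its modules over the braid group, are studied in \cite{Gr}.

The results have definite limits. They are rigidity statements, and they fall short of the harder questions about these representations, such as whether any of them is faithful. We also prove nothing about the loops around the punctures on modules which are not regular.

The paper is organized as follows. Section 2 fixes notation for the braid groups and Hecke algebras. Section 3 treats the eigenspaces of a half twist, and Section 4 those of a loop around a puncture. Section 5 contains the deformation theorems. Section 6 draws the consequences for representation varieties and Calogero--Moser spaces.

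\section{Braid groups and Hecke algebras of a surface}

All algebras and modules are over $\CC$. For an element $\gamma$ of a group, $C(\gamma)$ denotes its centralizer. As in \cite{JM}, $X\sim x$ means $(X-x)(X+x^{-1})=0$. We use Schur's lemma in Dixmier's form: a simple complex representation of a countable group has only scalar endomorphisms.

\subsection{Arcs and half twists}
Let $\Sigma$ be a connected oriented surface of finite type with $n$ marked points, and let $\Gamma=B_n(\Sigma)$ be its braid group \cite{B}. An \emph{arc} is an embedded path that joins two distinct marked points and contains no other. An arc $a$ determines a counterclockwise half twist $\sigma_a\in\Gamma$, and all half twists are conjugate.

A disc $D\subset\Sigma$ containing exactly three marked points determines a homomorphism $B_3\to\Gamma$. The half twists about arcs in $D$ are conjugate under its image. Two arcs in $D$ that meet only at one common endpoint give a standard pair of generators of $B_3$.

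\begin{definition}
A $\Gamma$-module is \emph{quadratic} if the half twists satisfy a relation $(\sigma_a-\alpha)(\sigma_a-\beta)=0$ on it, with $\alpha,\beta\in\CC^\times$. It is \emph{admissible} if moreover $q:=-\alpha/\beta$ satisfies $q\neq-1$ and $q^3\neq1$.
\end{definition}

The condition on $q$ is symmetric in $\alpha$ and $\beta$. For the relation $\sigma_a\sim t$ we have $q=t^2$.

\subsection{The DAHA of type $C^\vee C_n$}\label{sec:daha}
Let $\Sigma$ be the sphere with four punctures, and let $n\geq2$. Then $\Gamma$ is the double affine braid group of \cite[Section 2]{JM}; see also \cite{EGO,IR}.

A \emph{loop} around a puncture is a braid in which one marked point follows an embedded path to the puncture, circles it counterclockwise, and returns. The loops around a given puncture are conjugate. Write $\tau_1,\dots,\tau_4$ for representatives and $\sigma$ for a half twist. The abelianization of $\Gamma$ is free on the classes of $\sigma,\tau_1,\tau_2,\tau_3$.

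\begin{definition}
The DAHA $\HH=\HH_n(v,t,t_0,t_n,u_0,u_n)$ is the quotient of $\CC[\Gamma]$ by the relations
\[
\sigma\sim t,\qquad \tau_1\sim t_0,\qquad \tau_2\sim t_n,\qquad \tau_3\sim u_n,\qquad v^{-1}\tau_4\sim u_0 .
\]
Its parameters are \emph{admissible} if $t^4\neq1$, $t^6\neq1$, and $x^2\notin\{-1,-t^2,-t^{-2}\}$ for each $x\in\{t_0,t_n,u_0,u_n\}$.
\end{definition}

Let $c$ be a simple closed curve with two punctures on each side. Call one side inner, and orient $c$ as its boundary. Place the marked points $x_1,\dots,x_n$ on distinct circles parallel to $c$, numbered from the inside. Let $Y_i$ be the braid in which $x_i$ goes once around its own circle, and let $\sigma_i$ be the half twist about a segment from $x_i$ to $x_{i+1}$ transverse to the circles. The $Y_i$ commute, and $Y_{i+1}=\sigma_iY_i\sigma_i$. Up to the order of numbering, they are the elements $Y_i$ of \cite{S,JM}.

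Each of the four quadratic relations on the $\tau_j$ has two roots. Let $\Xi_{\rm in}$ be the set of products of a root at one inner puncture with a root at the other. Define $\Xi_{\rm out}$ in the same way from the outer punctures.

\begin{definition}\label{def:regular}
An $\HH$-module is \emph{regular} if, for some such curve $c$, the operators $Y_i-\xi$ and $Y_i^{-1}-\xi'$ are invertible for all $i$, all $\xi\in\Xi_{\rm in}$, and all $\xi'\in\Xi_{\rm out}$.
\end{definition}

\begin{remark}
If the $Y_i$ act locally finitely, this excludes at most eight eigenvalues. For example, the module induced from a generic character of $\CC[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ has its generalized weights in a single orbit of the affine Weyl group \cite{S}. All its simple subquotients are therefore regular.
\end{remark}

\section{The eigenspaces of a half twist}

In this section $\Sigma$ is arbitrary, $n\geq3$, and $V$ is an admissible quadratic $\Gamma$-module. For an arc $b$, let
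\[
e_b=(\sigma_b-\beta)/(\alpha-\beta)
\]
be the projection to the $\alpha$-eigenspace of $\sigma_b$.

Fix an arc $a$ and a subspace $W\subset e_aV$ that is stable under $C(\sigma_a)$. For any arc $b$, choose $g\in\Gamma$ with $g\sigma_ag^{-1}=\sigma_b$ and put $W_b=gW$. This does not depend on the choice of $g$. The subspace $W_b$ is stable under $C(\sigma_b)$, and $\CC[\Gamma]W=\sum_bW_b$. Our aim is to show that $e_aW_b\subset W_a$ for every $b$.

\subsection{Three strands}

\begin{lemma}\label{lem:three}
Let $D$ be a disc containing exactly three marked points.
\begin{enumerate}
\item For any arcs $b,b'$ in $D$, we have $e_bW_{b'}\subset W_b$.
\item If $b_1,b_2$ are arcs in $D$ meeting only at one common endpoint, then $W_b\subset W_{b_1}+W_{b_2}$ for every arc $b$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $B_3$ of $D$ acts through the Hecke algebra $H$ of the symmetric group $S_3$, with generators $\sigma_{b_1}$ and $\sigma_{b_2}$. Since $1+q\ne0$ and $1+q+q^2\neq0$, the algebra $H$ is semisimple \cite{GP}. Its simple modules are two characters $\chi_\alpha,\chi_\beta$ and one module $L$ of dimension two.

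The idempotent $e=e_{b_1}$ has rank $1$ on $\chi_\alpha$ and on $L$, and rank $0$ on $\chi_\beta$. So $eHe$ is two dimensional. The central element $\theta=(\sigma_{b_1}\sigma_{b_2})^3$ acts on $\chi_\alpha$ by $\alpha^6$, and on $L$ by $-\alpha^3\beta^3=\alpha^6q^{-3}$. These scalars differ, so $eHe$ is spanned by $e$ and $e\theta$. As $\theta\in C(\sigma_{b_1})$, the $H$-module $U=HW_{b_1}$ satisfies $eU=W_{b_1}$. Conjugating by $B_3$ gives
\[
e_bU=W_b\qquad\text{for every arc $b$ in $D$.}
\]
In particular $W_{b'}\subset U$, which proves (1).

The module $U$ is generated by $eU$, so it is a sum of copies of $\chi_\alpha$ and $L$. The $\alpha$-eigenlines of $\sigma_{b_1}$ and $\sigma_{b_2}$ in $L$ are distinct, because $L$ is simple. Hence $U=e_{b_1}U+e_{b_2}U=W_{b_1}+W_{b_2}$, which proves (2).
\end{proof}

\subsection{Surgery on arcs}
Let $b$ be an arc, and let $y$ be a marked point that is not an endpoint of $b$. Let $d$ be an embedded path from $y$ to an interior point of $b$, which otherwise avoids $b$ and the marked points. A thin neighbourhood of $b\cup d$ is a disc with three marked points. It contains two arcs $b_1,b_2$ that start at $y$, run along the two sides of $d$, and then follow the two halves of $b$. We call them the \emph{pieces of $b$ along $d$}. By Lemma \ref{lem:three}(2),
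\begin{equation}\label{eq:surgery}
W_b\subset W_{b_1}+W_{b_2}.
\end{equation}

\begin{proposition}\label{prop:arcs}
We have $e_aW_b\subset W_a$ for every arc $b$.
\end{proposition}

\begin{proof}
Put $b$ in general position with respect to $a$, and let $i(b)$ be the number of interior intersection points. Let $\epsilon(b)=0$ if $a$ and $b$ have exactly one common endpoint, and $\epsilon(b)=1$ otherwise. We use induction on $2i(b)+\epsilon(b)$.

If this number is zero, then $a$ and $b$ lie in a disc with three marked points, and Lemma \ref{lem:three}(1) applies. Otherwise, by \eqref{eq:surgery}, it suffices to find a path $d$ for which both pieces have a smaller value. There are three cases.

\smallskip\noindent\textbf{Case 1: $a$ and $b$ have both endpoints in common.}
Since $n\geq3$, there is a third marked point $y$. The complement of $a$ and of the marked points other than $y$ is connected. Join $y$ to an interior point of $b$ inside this complement, and stop at the first point of $b$. The pieces satisfy $i(b_1)+i(b_2)=i(b)$, and each has exactly one endpoint in common with $a$. So $i$ does not increase and $\epsilon$ drops from $1$ to $0$.

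\smallskip\noindent\textbf{Case 2: $i(b)>0$, and some endpoint $y$ of $a$ is not an endpoint of $b$.}
Let $d$ be the segment of $a$ from $y$ to the nearest intersection point with $b$. The two halves of $b$ leave this point on opposite sides of $a$. The pieces therefore run along $d$ without crossing $a$, and $i(b_1)+i(b_2)=i(b)-1$.

\smallskip\noindent\textbf{Case 3: $a$ and $b$ are disjoint.}
Join an endpoint $y$ of $a$ to $b$ by a path $d$ that meets $a$ only at $y$. Both pieces have $i=\epsilon=0$.
\end{proof}

Summing Proposition \ref{prop:arcs} over all $b$ gives the following.

\begin{theorem}\label{thm:corner}
Let $n\geq3$, and let $V$ be an admissible quadratic $B_n(\Sigma)$-module. For every $C(\sigma_a)$-submodule $W\subset e_aV$,
\[
e_a\,\CC[\Gamma]\,W=W .
\]
In particular, if $V$ is simple, then each nonzero eigenspace of $\sigma_a$ is a simple $C(\sigma_a)$-module.
\end{theorem}

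For the last assertion, a nonzero $W$ generates $V$, so $W=e_aV$. The other eigenspace is handled by exchanging $\alpha$ and $\beta$.

\begin{remark}
Take for $V$ the algebra $\cH=\CC[\Gamma]/((\sigma_a-\alpha)(\sigma_a-\beta))$, and for $W$ the span of $C(\sigma_a)e_a$. The theorem then says that this span is all of $e_a\cH e_a$.
\end{remark}

The theorem extends to groups that do not come from surfaces. Quadratic and admissible modules are defined for them by the same conditions on the standard generators.

\begin{corollary}\label{cor:artin}
Let $G$ be the Artin group of a connected, simply laced Coxeter graph with at least two vertices, and let $V$ be a simple admissible quadratic $G$-module. Then each nonzero eigenspace of a standard generator $s$ is a simple $C(s)$-module.
\end{corollary}

\begin{proof}
Let $0\ne W\subset e_sV$ be stable under $C(s)$. The standard generators are conjugate, so we may transport $W$ to a subspace $W_r$ for each generator $r$. Any two generators $r,r'$ lie on an induced path in the graph with at least two vertices. This path gives a homomorphism $B_m\to G$ with $m\geq3$. Proposition \ref{prop:arcs} for the disc yields $e_rW_{r'}\subset W_r$. Thus $\sum_rW_r$ is stable under every $e_r$, and so it equals $V$. Applying $e_s$ gives $e_sV=W$.
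\end{proof}

\section{The eigenspaces of a loop around a puncture}

We now return to the four-punctured sphere. Let $n\geq2$, let the parameters of $\HH$ be admissible, and let $V$ be a simple $\HH$-module that is regular for the curve $c$.

Fix a puncture $h$, and let $h'$ be the other puncture on the same side of $c$. Exchanging the two sides replaces $Y_i$ by $Y_{n+1-i}^{-1}$ and preserves Definition \ref{def:regular}. We may therefore assume that $h$ and $h'$ are inner.

Let $D_1\subset D_2$ be the twice-punctured discs, bounded by circles parallel to $c$, whose marked points are $\{x_1\}$ and $\{x_1,x_2\}$ respectively. Choose loops $\tau,\tau'$ of $x_1$ around $h,h'$ in $D_1$ with $Y_1=\tau\tau'$, and write $\sigma=\sigma_1$. Let $\lambda,\mu$ be the roots of the relation on $\tau$, and $\lambda',\mu'$ those for $\tau'$. Admissibility gives
\begin{equation}\label{eq:adm}
t^4\neq1,\qquad \lambda/\mu\notin\{1,t^2,t^{-2}\}.
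\end{equation}
Put $f=(\tau-\mu)/(\lambda-\mu)$ and $\bar f=1-f$.

Let $\Gamma'$ be the image in $\Gamma$ of the braid group of $x_2,\dots,x_n$ in $\Sigma\setminus D_1$. It commutes with $\tau$ and $\tau'$, and it contains $Y_2=\sigma Y_1\sigma$. The group $\Gamma$ is generated by $\tau,\tau',\sigma$ and $\Gamma'$. We write $R$, $H_0$ and $\cH_2$ for the subalgebras of $\HH$ generated by $\{\tau,\tau'\}$, $\{\tau,\sigma\}$ and $\{\tau,\tau',\sigma\}$ respectively.

\subsection{One strand}
Put $s=\lambda+\mu$, $s'=\lambda'+\mu'$, and
\[
Z_i=Y_i+\lambda\mu\lambda'\mu'\,Y_i^{-1},\qquad
p(z)=(z-\lambda\lambda'-\mu\mu')(z-\lambda\mu'-\mu\lambda').
\]
Then
\[
p(Z_i)=Y_i^{-2}(Y_i-\lambda\lambda')(Y_i-\mu\mu')(Y_i-\lambda\mu')(Y_i-\mu\lambda'),
\]
which is invertible on $V$ by regularity.

\begin{lemma}\label{lem:one}
The element $Z_1$ is central in $R$, and $fR=\CC[Z_1]f+\CC[Z_1]fY_1$. Moreover
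\begin{align}
f\tau'f&=(\lambda-\mu)^{-1}(Z_1-s'\mu)f,\label{eq:ftf}\\
\bar f\tau'f\tau'\bar f&=-(\lambda-\mu)^{-2}\,p(Z_1)\,\bar f.\label{eq:morita}
\end{align}
\end{lemma}

\begin{proof}
The quadratic relations give
\begin{equation}\label{eq:Z}
Z_1=\tau\tau'+\tau'\tau-s\tau'-s'\tau+ss' .
\end{equation}
They also show that this expression commutes with $\tau$ and with $\tau'$. By \eqref{eq:Z}, $R$ is spanned over $\CC[Z_1]$ by $1,\tau,\tau',\tau\tau'$. The formula for $fR$ follows, since $f\tau=\lambda f$ and $f\tau'=\lambda^{-1}fY_1$.

Multiplying \eqref{eq:Z} by $f$ on both sides gives \eqref{eq:ftf}. In the same way $\bar f\tau'\bar f=m\bar f$, where $m=(Z_1-s'\lambda)/(\mu-\lambda)$. Therefore
\[
\bar f\tau'f\tau'\bar f=\bar f\tau'^2\bar f-(\bar f\tau'\bar f)^2=-(m-\lambda')(m-\mu')\bar f ,
\]
and substituting for $m$ gives \eqref{eq:morita}.
\end{proof}

\subsection{Two strands}
The algebra $\cH_2$ is a quotient of an affine Hecke algebra of rank two. We use two standard consequences of the Bernstein presentation \cite{L,S}: we have $\cH_2=\CC[Y_1^{\pm1},Y_2^{\pm1}]H_0$, and symmetric Laurent polynomials in $Y_1,Y_2$ commute with $\sigma$. In particular
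\[
Z=Z_1+Z_2\qquad\text{and}\qquad \nu=p(Z_1)p(Z_2)
\]
are central in $\cH_2$.

The algebra $H_0$ is a quotient of the Hecke algebra of type $B_2$. By \eqref{eq:adm} the latter is semisimple, with four characters and one simple module of dimension two \cite{GP}. Let $g_+$ and $g_-$ be the central idempotents of the characters with $\tau\mapsto\lambda$ and $\sigma\mapsto t$, respectively $\sigma\mapsto-t^{-1}$. Put $g=g_++g_-$.

The element $P=\sigma\tau\sigma$ commutes with $\tau$. On the two dimensional module, $\sigma\tau$ is not scalar while its square is, so $P\tau=(\sigma\tau)^2=-\det(\sigma\tau)=\lambda\mu$. Hence
\begin{equation}\label{eq:P}
Pf=\lambda t^2g_++\lambda t^{-2}g_-+\mu(f-g).
\end{equation}
The three coefficients are distinct by \eqref{eq:adm}. As $f$ has rank at most one on each simple module, $Pf$ generates the algebra $fH_0f$.

Let $\cS\subset f\cH_2f$ be the subalgebra generated by $fH_0f$ and $Y_2^{\pm1}f$. Since $P$ and $Y_2$ commute with $\tau$, the algebra $\cS$ lies in the span of $C(\tau)f$.

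\begin{lemma}\label{lem:gen}
The algebra $f\cH_2f$ is generated by $\cS$ and $Zf$.
\end{lemma}

\begin{proof}
Let $\cS'$ be the algebra generated by $\cS$ and $Zf$. It contains $Z_1f=Zf-Z_2f$. We have $\CC[Y_1^{\pm1}]=\CC[Z_1]+\CC[Z_1]Y_1$, and both $Y_2$ and $Z_1$ commute with $f$. So it suffices to prove that $fY_1H_0f\subset\cS'$.

The space $H_0f$ is spanned by $f$, $Pf$, $\sigma f$ and $\tau\sigma f$. By \eqref{eq:ftf}, $fY_1f=\lambda f\tau'f\in\cS'$. Next,
\[
fY_1Pf=(fY_1f)(Pf)\in\cS',\qquad fY_1\sigma f=f\sigma^{-1}Y_2f=(f\sigma^{-1}f)(Y_2f)\in\cS' .
\]
Finally $fY_1\tau\in fR$. So by Lemma \ref{lem:one}, $fY_1\tau\sigma f$ is a $\CC[Z_1]$-linear combination of $f\sigma f$ and $fY_1\sigma f$.
\end{proof}

\begin{lemma}\label{lem:Zg}
We have $Zg\in\cS$ and $fV=\cS gV$.
\end{lemma}

\begin{proof}
Let $g'$ be $g_+$ or $g_-$, and let $\alpha$ be the value of $\sigma$ on it. By \eqref{eq:ftf},
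\[
g'Y_2g'=\alpha^2g'Y_1g'=\frac{\alpha^2\lambda}{\lambda-\mu}\,\bigl(g'Z_1g'-s'\mu g'\bigr).
\]
The left side lies in $\cS$, so $g'Z_1g'\in\cS$. Clearly $g'Z_2g'\in\cS$. Since $Z$ is central, $Zg'=g'Zg'\in\cS$, and hence $Zg\in\cS$.

Now consider the $\cS$-module $Q=fV/\cS gV$. The idempotent $g$ vanishes on $Q$, so $P$ acts by $\mu$, by \eqref{eq:P}. The element $P^{-1}Y_2=\sigma^{-1}\tau'\sigma$ satisfies the same quadratic relation as $\tau'$. Therefore $(Y_2-\mu\lambda')(Y_2-\mu\mu')$ vanishes on $Q$. By regularity this operator is surjective on $fV$. So $Q=0$.
\end{proof}

\subsection{Extension of endomorphisms}

\begin{theorem}\label{thm:loop}
Let $n\geq2$, and let $V$ be a regular simple $\HH$-module with admissible parameters. Let $\tau$ be a loop around any puncture. Then every endomorphism of an eigenspace of $\tau$ that commutes with $C(\tau)$ is scalar.
\end{theorem}

\begin{proof}
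By symmetry, and after conjugating $\tau$, we may take the eigenspace to be $fV$ as above. Let $\varphi\in\End(fV)$ commute with $C(\tau)$. Then $\varphi$ commutes with $\cS$, and so does $\varphi Z-Z\varphi$. By Lemma \ref{lem:Zg}, this commutator vanishes on $gV$, and hence on $\cS gV=fV$. By Lemma \ref{lem:gen}, $\varphi$ commutes with $f\cH_2f$.

Let $E\subset\End(V)$ be the algebra generated by $\cH_2$ and $\nu^{-1}$. Since $\nu$ is central in $\cH_2$, the operator $\varphi$ commutes with $fEf$. The algebra $E$ contains $u=-(\lambda-\mu)^2p(Z_1)^{-1}$. By \eqref{eq:morita},
\[
1=\sum_{i=1}^2a_ifb_i,\qquad\text{where}\quad a_1=b_1=1,\quad a_2=u\bar f\tau',\quad b_2=\tau'\bar f .
\]
Define $\Phi=\sum_ia_i\,\varphi\, fb_i\in\End(V)$. Its restriction to $fV$ is $\varphi$, because $\varphi$ commutes with each $fb_if$. For $x\in E$ we compute
\[
\Phi x=\sum_{i,j}a_i\,\varphi\,(fb_ixa_jf)\,fb_j=\sum_{i,j}a_i\,(fb_ixa_jf)\,\varphi\, fb_j=x\Phi .
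\]
So $\Phi$ commutes with $\tau$, $\tau'$ and $\sigma$.

The group $\Gamma'$ lies in $C(\tau)$, so it commutes with $\varphi$. It also commutes with $f$, the $a_i$ and the $b_i$. Hence it commutes with $\Phi$. Thus $\Phi$ commutes with all of $\Gamma$, and it is scalar by Schur's lemma.
\end{proof}

\section{Deformations of representations of the braid groups}

Let $A$ be a finite dimensional commutative local $\CC$-algebra with maximal ideal $\mm$. A \emph{deformation} over $A$ of a $\Gamma$-module $V$ is a free $A$-module $\tV$ with an $A$-linear action of $\Gamma$, together with an isomorphism $\tV/\mm\tV\cong V$ of $\Gamma$-modules. No Hecke relation is assumed on $\tV$.

\begin{lemma}\label{lem:schur}
Let $\gamma\in\Gamma$ satisfy $(\gamma-\lambda)(\gamma-\mu)=0$ on $V$, with $\lambda\neq\mu$. Suppose that each eigenspace of $\gamma$ has only scalar $C(\gamma)$-endomorphisms. Then for every deformation $\tV$ there are lifts $\tilde\lambda,\tilde\mu\in A$ of $\lambda,\mu$ such that $(\gamma-\tilde\lambda)(\gamma-\tilde\mu)=0$ on $\tV$.
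\end{lemma}

\begin{proof}
The operator $(\gamma-\lambda)(\gamma-\mu)$ maps $\tV$ into $\mm\tV$, so it is nilpotent. Hence $\tV=\tV^\lambda\oplus\tV^\mu$ is the sum of two generalized eigenspaces. They are stable under $C(\gamma)$. Being direct summands they are free over $A$, and they reduce to the eigenspaces $V^\lambda$ and $V^\mu$.

Suppose that $\gamma-\lambda_k$ maps $\tV^\lambda$ into $\mm^k\tV^\lambda$, for some $\lambda_k\in A$ and $k\geq1$. This holds for $k=1$ with $\lambda_1=\lambda$. Then $\gamma-\lambda_k$ induces a $C(\gamma)$-linear map
\[
V^\lambda\longrightarrow(\mm^k/\mm^{k+1})\otimes V^\lambda .
\]
By hypothesis this map is multiplication by an element of $\mm^k/\mm^{k+1}$. Adding a lift of that element to $\lambda_k$ gives $\lambda_{k+1}$. Since $\mm$ is nilpotent, $\gamma$ acts on $\tV^\lambda$ by some $\tilde\lambda\in A$. The same argument applies to $\tV^\mu$.
\end{proof}

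\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a connected oriented surface of finite type, let $n\geq3$, and let $V$ be a simple admissible quadratic $B_n(\Sigma)$-module. Then on every deformation of $V$ the half twists satisfy a relation
\[
(\sigma-\tilde\alpha)(\sigma-\tilde\beta)=0,
\]
where $\tilde\alpha,\tilde\beta\in A$ lift $\alpha,\beta$. The same holds for the standard generators of the Artin group of any connected, simply laced Coxeter graph with at least two vertices.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:corner}, respectively Corollary \ref{cor:artin}, the nonzero eigenspaces are simple under the centralizer. By Schur's lemma, Lemma \ref{lem:schur} applies.
\end{proof}

\begin{theorem}\label{thm:daha}
Let $n\geq3$, and let $V$ be a regular simple module over $\HH_n(v,t,t_0,t_n,u_0,u_n)$, with admissible parameters. Let $\tV$ be any deformation over $A$ of $V$ as a representation of the double affine braid group $\Gamma$. Then there are a character $\chi:\Gamma\to1+\mm$ and lifts $\tilde v,\tilde t,\tilde t_0,\tilde t_n,\tilde u_0,\tilde u_n\in A$ of the parameters, such that $\tV\otimes\chi$ is a module over the $A$-algebra $\HH_n(\tilde v,\tilde t,\tilde t_0,\tilde t_n,\tilde u_0,\tilde u_n)$.
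\end{theorem}

\begin{proof}
Theorem \ref{thm:surface} gives a quadratic relation for $\sigma$ on $\tV$. Theorem \ref{thm:loop} and Lemma \ref{lem:schur} give one for each $\tau_j$. In each case the two roots lie in $A$ and lift the roots on $V$.

Elements of $1+\mm$ have square roots, and the abelianization of $\Gamma$ is free on $\sigma,\tau_1,\tau_2,\tau_3$. So we can choose $\chi$ such that, on $\tV\otimes\chi$, the product of the two roots is $-1$ for each of these four elements. This defines $\tilde t,\tilde t_0,\tilde t_n,\tilde u_n$. The product of the two roots for $\tau_4$ lifts $-v^2$, so it equals $-\tilde v^2$ for a lift $\tilde v$ of $v$. Then $\tilde v^{-1}\tau_4\sim\tilde u_0$ for a lift $\tilde u_0$ of $u_0$.
\end{proof}

\begin{remark}
In \cite{JM}, $t$ is the parameter of the quantum group and is not a root of unity. So for $n\geq3$, Theorem \ref{thm:surface} applies to every simple subquotient of the DAHA modules constructed there. Theorem \ref{thm:daha} applies to the regular ones, whenever the remaining parameters are admissible.
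\end{remark}

\section{The relation to Calogero--Moser spaces}

\subsection{Representation varieties}
Let $\Rep_d(\Gamma)$ be the affine scheme of homomorphisms $\Gamma\to\GL_d$.

\begin{corollary}\label{cor:open}
Let $n\geq3$. The following sets are Zariski open in $\Rep_d(\Gamma)$. In particular the closure of each is a union of irreducible components.
\begin{enumerate}
\item For any $\Sigma$, the set of simple admissible quadratic modules on which the half twists are not scalar.
\item For the four-punctured sphere, the set of twists by characters of regular simple DAHA modules with admissible parameters.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V$ be a point of either set, and let $(\mathcal O,\mm)$ be the local ring of $\Rep_d(\Gamma)$ at $V$. In (2) we may twist and assume that $V$ is a DAHA module. Let $\gamma$ be $\sigma$ or, in (2), one of the $\tau_j$.

The tautological representation over $\mathcal O/\mm^k$ is a deformation of $V$. By Theorems \ref{thm:surface} and \ref{thm:daha}, $\gamma^2$ is a linear combination of $1$ and $\gamma$ there. So the $3\times3$ minors of the $d^2\times3$ matrix with columns $1,\gamma,\gamma^2$ lie in $\mm^k$ for all $k$. By Krull's intersection theorem they vanish in $\mathcal O$, and hence on a neighbourhood of $V$. On this neighbourhood $\gamma$ satisfies a quadratic relation.

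We check that $\gamma$ is not scalar on $V$. In (1) this is assumed. In (2) it holds for the loops by \eqref{eq:morita} and its analogue with $\lambda$ and $\mu$ exchanged. These identities also show that $\tau$ and $\tau'$ do not commute on $V$. If $\sigma$ were scalar, then $Y_1=\tau\tau'$ would be proportional to $Y_2$, and so would commute with $\tau$, which is a contradiction.

Near $V$, therefore, $\gamma$ has exactly two distinct eigenvalues. Simplicity, admissibility and regularity are open conditions. In (2), a twist by a character brings the five relations to the form of Section \ref{sec:daha}, as in the proof of Theorem \ref{thm:daha}.
\end{proof}

\subsection{The torus}
Let $\Sigma$ be the torus. The quotient of $\CC[\Gamma]$ by $\sigma\sim t$ is the DAHA of type $\GL_n$ with its difference parameter equal to $1$. Oblomkov \cite{O} proved the following for $t$ not a root of unity: every simple module has dimension $n!$ and restricts to the regular representation of the finite Hecke algebra, and the simple modules are parametrized by a smooth irreducible affine variety $CM_t$ of dimension $2n$.

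\begin{corollary}
Let $n\geq3$, let $t$ not be a root of unity, and let $V\in CM_t$. Then $V$ has a Zariski neighbourhood in $\Rep_{n!}(\Gamma)$ consisting of simple modules on which $\sigma\sim t'$ for some $t'\in\CC^\times$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:open}, on a connected neighbourhood of $V$ the half twist is diagonalizable with two eigenvalues $\alpha,\beta$. Each has multiplicity $n!/2$, as it does on $V$. In the braid group of the torus $\sigma^2$ is a commutator, so $(\alpha\beta)^{n!}=\det\sigma^2=1$. Thus $\alpha\beta$ is constant, and equal to $-1$.
\end{proof}

\subsection{The four-punctured sphere}
For $v=1$ and generic values of the other parameters, Chalykh and Ryan \cite{CR} identified the spherical subalgebra of $\HH$ with the ring of functions on a character variety of the four-punctured sphere, as conjectured in \cite{EGO}. This is the Calogero--Moser space of type $C^\vee C_n$. Corollary \ref{cor:open}(2) describes the surroundings of its regular modules among all representations of the double affine braid group. For $n\geq3$, the only representations near them are DAHA modules with nearby parameters and their twists by characters.

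\begin{thebibliography}{EGO}

\bibitem[B]{B} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Series 319, Cambridge University Press, 2005.

\bibitem[CJR]{CJR} E. Y.-Y. Chen, D. Jordan, I. Romaidis, \emph{Skein theory, line defects, and quantum symmetric pairs}, arXiv:2609.18902.

\bibitem[CR]{CR} O. Chalykh, B. Ryan, \emph{DAHAs of type $C^\vee C_n$ and character varieties}, arXiv:2410.23456.

\bibitem[EGO]{EGO} P. Etingof, W. L. Gan, A. Oblomkov, \emph{Generalized double affine Hecke algebras of higher rank}, J. Reine Angew. Math. 600 (2006), 177--201.

\bibitem[Go]{Go} P. Godfard, \emph{Rigidity of Fibonacci representations of mapping class groups}, arXiv preprint.

\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

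\bibitem[Gr]{Gr} N. Grantcharov, \emph{Deformation theory of the double affine Hecke algebra of type $(C_n^\vee,C_n)$}, arXiv:2606.29327.

\bibitem[H]{H} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem[IR]{IR} B. Ion, E. Roller, \emph{The $K(\pi,1)$ conjecture for double affine Artin groups of types $A$ and $C$}, arXiv:2612.22192.

\bibitem[J]{J} D. Jordan, \emph{Quantum $D$-modules, elliptic braid groups, and double affine Hecke algebras}, Int. Math. Res. Not. 2009, 2081--2105.

\bibitem[JM]{JM} D. Jordan, X. Ma, \emph{Quantum symmetric pairs and representations of double affine Hecke algebras of type $C^\vee C_n$}, arXiv:0908.3013.

\bibitem[K]{K} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton University Press, 1996.

\bibitem[L]{L} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

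\bibitem[O]{O} A. Oblomkov, \emph{Double affine Hecke algebras and Calogero--Moser spaces}, Represent. Theory 8 (2004), 243--266.

\bibitem[S]{S} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. 150 (1999), 267--282.

\end{thebibliography}

\end{document}
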